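\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[subsection]{Remark}
\newtheorem{example}[subsection]{Example}
\newtheorem{pg}[subsection]{}
\numberwithin{equation}{subsection}

\newcommand{\OO}{\mathcal O}
\newcommand{\GG}{\mathcal G}
\newcommand{\A}{\mathbf A}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\red}{\mathrm{red}}

\begin{document}

\title{The resolution property and numerical polarizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a proper scheme over a field has the resolution property if some finite cover carries an ample line bundle whose numerical class descends. This answers Totaro's question for such schemes in every dimension. They include proper normal crossing schemes lying in K\"ahler manifolds, and many varieties with trivial Picard group. The missing ample line bundle is replaced by a family of gerbes, and vector bundles are obtained by shortening twisted perfect complexes.
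\end{abstract}

\maketitle

\section{Introduction}

\begin{pg}
A noetherian scheme has the \emph{resolution property} if each coherent sheaf on it is a quotient of a vector bundle. Totaro asked whether every separated noetherian scheme has this property \cite[Question 1]{Totaro}. The usual way to obtain it is from ample line bundles. We show that an ample line bundle need only exist numerically.

\begin{thm}[Informal version]
A proper scheme built from projective varieties has the resolution property whenever their polarizations can be matched up to numerical equivalence.
\end{thm}

Gluing projective varieties can destroy projectivity in two ways. The degrees of the polarizations may be incompatible along the gluing locus. Or the degrees may agree while the line bundles differ by a continuous parameter. The second phenomenon is already enough to make the Picard group vanish (Example \ref{E:example}). The theorem says that it never obstructs the resolution property.
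\end{pg}

\begin{pg}
Let $X$ be a proper scheme over a field $k$, not necessarily reduced or irreducible. Write $\equiv$ for numerical equivalence of line bundles, meaning equality of degrees on all integral curves. A \emph{numerical polarization} of $X$ is a pair $(\pi,L)$, where $\pi:Y\to X$ is a finite surjective morphism and $L$ is an ample line bundle on $Y$ such that
$$
p_1^*L\equiv p_2^*L\quad\text{on } Y\times_XY.
$$
The morphism $\pi$ is not assumed flat. The main case is the normalization.
\end{pg}

\begin{thm}\label{T:main}
A proper scheme over a field which admits a numerical polarization has the resolution property.
\end{thm}

\begin{cor}\label{C:main}
Let $X$ be a proper scheme over $k$, and let $\nu:Y\to X$ be the normalization of $X_\red$. Then $X$ has the resolution property in each of the following cases.

{\rm (i)} $k=\mathbf C$, and some class in $H^2(X(\mathbf C),\mathbf Q)$ pulls back to the class of an ample line bundle on $Y$.

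{\rm (ii)} $k=\mathbf C$, the scheme $Y$ is smooth, and some class in $H^2(X(\mathbf C),\mathbf R)$ pulls back to a K\"ahler class on $Y$. This holds if $X^{\mathrm{an}}$ is a normal crossing divisor in a K\"ahler manifold.

{\rm (iii)} There is a finite universal homeomorphism from a projective scheme to $X$.
\end{cor}

\begin{rem}
It follows that these schemes are quotients of quasi-affine schemes by free actions of $GL_n$ \cite{Totaro,GrossTensor}, and that their $K$-theory can be computed with vector bundles \cite[\S 2]{Totaro}. Theorem \ref{T:main} does not decide Totaro's question in general. In particular it says nothing new about normal schemes, for which a numerical polarization forces projectivity (Lemma \ref{L:norm}).
\end{rem}

\begin{pg}
The resolution property for schemes with an ample family of line bundles goes back to Kleiman and Illusie \cite{Borelli}, \cite[II, 2.2]{SGA6}. Without such a family, it was proved for normal separated surfaces by Schr\"oer and Vezzosi \cite{SV}, for all separated algebraic surfaces by Gross \cite{GrossSurf}, and for various two-dimensional spaces and stacks by Mathur \cite{Mathur}. In higher dimension, Mathur and Schr\"oer \cite{MS} obtain it for reduced separated excellent schemes away from codimension three. Perling and Schr\"oer \cite{PS} construct nontrivial vector bundles on certain non-projective proper schemes. On pushouts of projective varieties, de Jong, Lieblich and Shin \cite{dJLS} study locally free twisted sheaves of infinite rank. We know of no published result giving the resolution property for the schemes of Example \ref{E:example} in dimension at least three.

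Algebraicity is essential in Corollary \ref{C:main} (ii), since Voisin \cite{Voisin} showed that the resolution property fails for some compact K\"ahler manifolds.
\end{pg}

\begin{pg}
The proof has to overcome two difficulties. The first is that $X$ has no ample line bundle by which to twist. However, the obstructions to descending the powers $L^m$ stay in a bounded family. We construct a finite type family of $\mathbf G_m$-gerbes on $X$, trivialized on $Y$, such that each sufficiently divisible power of $L$ comes from a twisted line bundle for some member. Untwisting a family of twisted complexes by these line bundles produces ordinary complexes which behave like a sequence $P\otimes L^m$.

The second difficulty is that the gerbes may have infinite order. The determinant then shows that they carry no twisted vector bundles of positive rank, so we must work with perfect complexes. We start from a complex equal to $\OO\oplus\OO[1]$ on an open set. A sum of many such complexes in general position is almost free at every point. A general map from it to a positive twist of its shifted dual is surjective at one end and injective at the other, so its fiber is shorter by one. Repeating this reaches length one. After untwisting, a trivial bundle cancels the remaining degree.

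Kernels of general maps are also the mechanism in de Jong's proof of Gabber's theorem \cite{deJong}. The extension of $P\oplus P[1]$ from an open set is an idea of Thomason and Trobaugh \cite{TT}, carried over to twisted complexes by To\"en \cite{Toen}. We need a connective form of it, in the spirit of \cite{LN}.
\end{pg}

\begin{pg}
Section \ref{S:bounded} proves a vanishing theorem and a boundedness theorem for twisted sheaves. The family of gerbes is constructed in Section \ref{S:gerbes}, and the almost free complexes in Section \ref{S:free}. Section \ref{S:shorten} contains the shortening argument. We prove Theorem \ref{T:main} in Section \ref{S:proof}, and we deduce Corollary \ref{C:main} and give the example in Section \ref{S:applications}.
\end{pg}

\subsection{Conventions}\label{SS:conv}
In Sections \ref{S:bounded}--\ref{S:shorten} the field $k$ is algebraically closed, and all schemes are separated and of finite type over $k$. We put $X_S=X\times S$. Points of a parameter scheme $S$ are closed points.

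Complexes are indexed homologically, $H_j$ denotes the homology sheaf, and operations on complexes are derived. A complex is \emph{connective} if $H_j=0$ for $j<0$. The \emph{fiber} of a morphism of complexes is its cone shifted by $-1$. For a perfect complex $P$ and a point $x$ we set
$$
b_j(P,x)=\dim_{\kappa(x)}H_j(P\otimes\kappa(x)).
$$
We write $f(P,x)$ for the largest $r$ such that $\OO_x^r$ is a direct summand of $P_x$ in $D(\OO_x)$. We say that $P$ has \emph{amplitude} in $[0,c]$ if $b_j(P,x)=0$ for all $x$ and all $j\notin[0,c]$. Amplitude in $[0,0]$ means that $P$ is a vector bundle.

Three results will be quoted.
\begin{enumerate}
\item[(Q1)] The numerically trivial line bundles on a projective scheme form a bounded set \cite[XIII, 4.6]{SGA6}.
\item[(Q2)] Let $\mathcal J\subset\OO_T$ be a coherent ideal, $U=T\setminus V(\mathcal J)$, and $E\in D^b_{\mathrm{coh}}(T)$. Then $H^0(U,E)=\varinjlim_i\Hom_{D(T)}(\mathcal J^i,E)$. This follows from \cite[II, Th.~6]{SGA2}.
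\item[(Q3)] Let $F$ be a coherent sheaf on $T$ supported on a closed set $Z$, and let $d\geq 0$. There are a perfect complex $C$ supported on $Z$ and a map $C\to F$ inducing isomorphisms on $H_j$ for $j\leq d$ \cite[Tag 08ES]{Stacks}.
\end{enumerate}

\section{Twisted sheaves in bounded families}\label{S:bounded}

\begin{pg}
By a \emph{gerbe} we mean a $\mathbf G_m$-gerbe for the Zariski topology. Gerbes on $T$ are classified by $H^2(T,\OO_T^\times)$. For twisted sheaves and their derived categories see \cite{Caldararu,Lieblich}.

We identify the objects of a gerbe with the invertible twisted sheaves and call them \emph{twisted line bundles}. They exist locally. A twisted line bundle $M$ on an open set $U$ gives an equivalence $F\mapsto F\otimes M^{-1}$ from twisted sheaves on $U$ to ordinary ones. Local notions, including those of \ref{SS:conv}, are defined through these equivalences. Tensor product multiplies gerbes and duality inverts them. In particular $\sHom$ between objects with the same twist is untwisted. Coherent twisted sheaves extend from open subschemes.
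\end{pg}

\begin{pg}\label{P:bounded}
Let $X$ be proper and let $\GG$ be a gerbe on $X_S$. Consider a set of pairs $(s,F)$, where $s\in S$ and $F$ is a coherent $\GG_s$-twisted sheaf on $X$. It is \emph{bounded} if there are a morphism $S'\to S$ and a coherent twisted sheaf on $X_{S'}$ which restricts to each $F$ at some point of $S'$ over $s$. For the trivial gerbe this is the usual notion \cite[\S1]{FGA}.

We use the following standard facts.
\begin{enumerate}
\item[(a)] Boundedness is preserved by tensor products, $\sHom$, finite direct images, extensions, and kernels and cokernels of arbitrary morphisms. Hence it is preserved by passing to direct summands.
\item[(b)] If $\mathcal P$ is a twisted perfect complex on $X_S$ and $F$ is a coherent sheaf on $X$, then the homology sheaves of the complexes $\mathcal P_s\otimes F$ form a bounded set.
\item[(c)] If $\mathcal P,\mathcal P'$ are perfect with the same twist, then there are $S'\to S$ and a morphism $\mathcal P_{S'}\to\mathcal P'_{S'}$ whose restrictions include all morphisms $\mathcal P_s\to\mathcal P'_s$.
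\end{enumerate}
The twist plays no role in the proofs. By noetherian induction one may replace the parameter scheme by a dense open subset of its reduction. One can then assume that the sheaves involved are flat, and that the relevant $\mathrm{Ext}$ groups, which are untwisted, form vector bundles compatible with base change. The total spaces of these bundles parametrize the morphisms and the extensions.
\end{pg}

\begin{pg}
For the rest of this section fix a proper scheme $X$, a finite surjection $\pi:Y\to X$, and an ample line bundle $L$ on $Y$. No descent condition on $L$ is needed yet.

A \emph{framed gerbe} over $S$ is a pair $(\GG,N)$, where $\GG$ is a gerbe on $X_S$ and $N$ is a $\pi^*\GG$-twisted line bundle on $Y_S$. A $\GG_s$-twisted line bundle $M$ on $X$ has \emph{degree} $m$ if
$$
N_s\otimes\pi^*M^{-1}\equiv L^m.
$$
\end{pg}

\begin{lem}\label{L:serre}
Let $(\GG,N)$ be a framed gerbe and $\Sigma$ a bounded set of twisted sheaves. Consider the ordinary sheaves $F\otimes M^{-1}$, where $(s,F)\in\Sigma$ and $M$ is a $\GG_s$-twisted line bundle of degree $m$.

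{\rm (i)} For fixed $m$ they form a bounded set.

{\rm (ii)} There is $m_0$ such that for $m\geq m_0$ they are globally generated and have no higher cohomology.
\end{lem}

\begin{proof}
Global generation follows from the vanishing statement applied to the bounded set of sheaves $\mathfrak m_xF$, where $x$ runs over the closed points of $X$. So we prove (i) and the vanishing.

We may assume that $\Sigma$ consists of the restrictions of one sheaf on $X_S$, and that $S$ is integral. Call a coherent twisted sheaf on $X_S$ \emph{good} if both assertions hold for its restrictions at the points of some dense open subset of $S$. By noetherian induction on $S$, it suffices to show that all sheaves are good.

Direct summands of good sheaves are good. If $0\to F'\to F\to F''\to0$ is exact and $F'$ is good, then $F$ is good if and only if $F''$ is. This follows from generic flatness, \ref{P:bounded} (a), and the long exact cohomology sequence.

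Direct images from $Y_S$ are good. Indeed, for a coherent twisted sheaf $E$ on $Y_S$ we have
$$
(\pi_*E)_s\otimes M^{-1}\simeq\pi_*\bigl((E\otimes N^{-1})_s\otimes\Lambda\otimes L^m\bigr)
$$
with $\Lambda$ numerically trivial. The ordinary sheaves $(E\otimes N^{-1})_s\otimes\Lambda$ form a bounded set by (Q1), and Serre vanishing is uniform on bounded sets.

For a general $F$ we use noetherian induction on the support. After filtering $F$, we may assume that it is a module on an integral closed subscheme $V\subset X_S$, and that all sheaves supported on proper closed subsets of $V$ are good. The finite $\OO_V$-algebra $\mathcal B=\pi_*\OO_{\pi^{-1}V}$ has generic rank $d\geq1$. A generic isomorphism between $\mathcal B$ and $\OO_V^d$ extends to a map $\mathcal J\mathcal B\to\OO_V^d$ for some nonzero ideal $\mathcal J\subset \OO_V$. We obtain a generic isomorphism
$$
F\otimes_{\OO_V}\mathcal J\mathcal B\longrightarrow F^{\oplus d}.
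$$
Its source is a direct image from $Y_S$, and its kernel and cokernel are good. So its image is good, hence so is $F^{\oplus d}$, and hence so is $F$.
\end{proof}

\begin{lem}\label{L:pic}
Let $(\GG,N)$ be a framed gerbe over $S$ and let $a\in\mathbf Z$. There are an affine scheme $S'$ over $S$ and a twisted line bundle $\mathcal K$ on $X_{S'}$ with the following property: every $\GG_s$-twisted line bundle of degree $a$ is the restriction of $\mathcal K$ at some point over $s$.
\end{lem}

\begin{proof}
Cover $X_S$ by finitely many open sets carrying twisted line bundles. Extend these to coherent twisted sheaves on $X_S$, and let $\mathcal F$ be their direct sum. Each $F=\mathcal F_s$ locally has an invertible direct summand. Therefore the center of $\mathcal A=\sHom(F,F)$ is $\OO_X$.

Let $M$ have degree $a$ and put $E=F\otimes M^{-1}$. This is an $\mathcal A$-module, and the $\mathcal A$-linear maps in $\sHom(E,F)=\mathcal A\otimes M$ form the subsheaf $M$. So $M$ is the kernel of a morphism
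$$
\sHom(E,F)\longrightarrow\sHom(\mathcal A\otimes E,F).
$$
The sheaves $E$ form a bounded set by Lemma \ref{L:serre} (i). By \ref{P:bounded} (a), so do the pairs $(s,M)$. Take a family containing them and stratify its base to make it flat. Pass to the open set over which it is invertible, and replace that set by the disjoint union of an affine cover.
\end{proof}

\begin{pg}
Consider a set of pairs $(P,m)$, where $P$ is an ordinary perfect complex on $X$ and $m$ is an integer, called the \emph{slope}. We call the set \emph{uniform} if there are a framed gerbe $(\GG,N)$ over some $S$ and a twisted perfect complex $\mathcal P$ on $X_S$ such that each pair satisfies
$$
P\simeq\mathcal P_s\otimes M^{-1}
$$
for some $s\in S$ and some $\GG_s$-twisted line bundle $M$ of degree $m$.
\end{pg}

\begin{prop}\label{P:uniform}
Let $\Sigma$ and $\Sigma'$ be uniform sets, with members $(P,m)$ and $(P',m')$.

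{\rm (i)} For fixed integers $u\geq 1$ and $j$, each of the sets $\{(P^{\oplus u}[j],m)\}$, $\{(P^\vee,-m)\}$ and $\{(P\otimes P',m+m')\}$ is uniform.

{\rm (ii)} For each coherent sheaf $F$ on $X$ there is $m_0$ such that $H^0(X,P\otimes F)$ generates the sheaf $H_0(P\otimes F)$ whenever $m\geq m_0$.

{\rm (iii)} Fix $a\in\mathbf Z$. The fibers of all morphisms $P\to P'$ with $m'=m+a$, given the slope $m$, form a uniform set.
\end{prop}

\begin{proof}
For (i), use inverses and products of framed gerbes.

For (ii), by \ref{P:bounded} (b) and Lemma \ref{L:serre} (ii), all homology sheaves of $P\otimes F$ are globally generated and have no higher cohomology once $m$ is large. The hypercohomology spectral sequence then identifies $H^0(X,P\otimes F)$ with the sections of $H_0(P\otimes F)$.

For (iii), write $P=\mathcal P_s\otimes M^{-1}$ and $P'=\mathcal P'_{s'}\otimes M'^{-1}$. Then $M'\otimes M^{-1}$ has degree $a$ for the framed gerbe $(\GG'\otimes\GG^{-1},N'\otimes N^{-1})$ over $S\times S'$. Lemma \ref{L:pic} puts these twisted line bundles in a family $\mathcal K$ over some $S''\to S\times S'$. On $X_{S''}$ both $\mathcal P$ and $\mathcal P'\otimes\mathcal K^{-1}$ are $\GG$-twisted. After tensoring with $M$, a morphism $P\to P'$ becomes a morphism between their restrictions at a point of $S''$. Now apply \ref{P:bounded} (c) and take the fiber of the resulting family of morphisms.
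\end{proof}

\section{Polarizing gerbes}\label{S:gerbes}

\begin{lem}\label{L:norm}
Let $(\pi:Y\to X,L)$ be a numerical polarization, and let $V\to X$ be finite with $V$ normal. There are an ample line bundle $H$ on $V$ and an integer $d\geq1$ such that the pullbacks of $H$ and $L^d$ to $V\times_XY$ are numerically equivalent. The two pullbacks of $H$ to $V\times_XV$ are then numerically equivalent as well.
\end{lem}

\begin{proof}
Taking common multiples, we may assume that $V$ is connected. Let $V'$ be the normalization of $V$ in a finite normal extension of $k(V)$, of degree $d$, over which the generic point lifts to $Y$. The lift extends to a finite $X$-morphism $g:V'\to Y$. Let $H$ be the norm of $g^*L$ from $V'$ to $V$ \cite[6.5]{EGA2}.

The pullback of $H$ to $V'$ is a product of $d$ line bundles of the form $(g\gamma)^*L$, with $\gamma\in\mathrm{Aut}(V'/V)$. Since $g\gamma$ and $g$ are both $X$-morphisms, each factor is numerically equivalent to $g^*L$. Ampleness and numerical equivalence can be checked after a finite surjective pullback. So $H$ is ample. The other two assertions follow by pulling back to $V'\times_XY$ and to $V\times_XV\times_XY$.
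\end{proof}

\begin{pg}\label{P:large}
An open subset of $T\times\A^q$ is \emph{large} if it surjects onto $T$. We allow ourselves to increase $q$, replacing all open sets by their products with an affine space. We need three remarks.
\begin{enumerate}
\item[(a)] Suppose that $T$ is projective over an affine scheme and $O\subset T$ is open. Then for some $q$ the set $O\times\A^q$ contains an affine open set surjecting onto $O$, which can be taken principal if $T$ is affine. To see this, write $O$ as the union of the nonvanishing loci of sections $\sigma_j$ of one ample line bundle, and take the nonvanishing locus of $\sum z_j\sigma_j$.
\item[(b)] In (a) we can also arrange that a given line bundle on a closed subscheme of $O$ becomes trivial. First apply (a), so that the line bundle is generated by sections $\tau_j$. Then remove the zero locus of $\sum z_j\tau_j$ and apply (a) again.
\item[(c)] If $\rho:T'\to T$ is finite and $U'\subset T'\times\A^q$ is large, then the complement of $\rho\bigl((T'\times\A^q)\setminus U'\bigr)$ is large. This holds because $\rho$ has finite fibers and affine space is irreducible.
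\end{enumerate}
\end{pg}

\begin{prop}\label{P:gerbe}
Let $X$ be proper, let $\nu:Y\to X$ be the normalization of $X_\red$, and let $(\nu,L)$ be a numerical polarization. There are an integer $e\geq1$, an affine scheme $S$, and a framed gerbe $(\GG,N)$ over $S$ with the following properties.

{\rm (i)} For each $m\in e\mathbf Z$, some $\GG_s$ has a twisted line bundle of degree $m$ on $X$.

{\rm (ii)} The pullback of $\GG$ has a twisted line bundle on some large affine open set $U\subset X_S\times\A^q$.
\end{prop}

The proof is by induction on $\dim X$, the empty scheme being trivial. We treat reduced $X$ in \ref{P:glue} and \ref{P:open}, and add nilpotents in \ref{P:nil}.

\begin{pg}\label{P:glue}
Assume that $X$ is reduced. Let $W\subset X$ and $Z\subset Y$ be the conductor subschemes. Then $\dim W<\dim X$ and
\begin{equation}\label{E:milnor}
\OO_X=\nu_*\OO_Y\times_{\nu_*\OO_Z}\OO_W.
\end{equation}
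The same identity holds after taking the product with any parameter scheme.

Let $V$ be the normalization of $W_\red$, and choose $H$ and $d$ as in Lemma \ref{L:norm}. Then $(V\to W,H)$ is a numerical polarization. By induction we get an integer $e'$ and a framed gerbe $(\GG_W,N_W)$ on $W_S$ satisfying (i) and (ii). For $m\in e'\mathbf Z$, let $M_m$ be a twisted line bundle of degree $m$ on $W$, lying over $s_m\in S$.

The restrictions of $\GG_W$ and $N_W$ form a framed gerbe for the finite cover $V\times_WZ=V\times_XY\to Z$. On this cover $H\equiv L^d$. Hence the twisted line bundles
$$
K_m=M_m|_Z\otimes L^{dm}|_Z
$$
all have degree $0$. By Lemma \ref{L:pic}, after a base change on $S$ and a new choice of the points $s_m$, there is a $\GG_W$-twisted line bundle $\mathcal K$ on $Z_S$ with $\mathcal K_{s_m}\simeq K_m$. Property (ii) for $W$ survives this base change.

Define a stack $\GG$ on $X_S$ as follows. An object over an open set $O$ is a triple $(A,M,\theta)$, where $A$ is a line bundle on $\nu^{-1}O$, $M$ is a $\GG_W$-twisted line bundle on $O\cap W_S$, and
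$$
\theta:A|_Z\otimes\mathcal K\xrightarrow{\ \sim\ }M|_Z
$$
is an isomorphism. Line bundles on a semilocal ring are trivial, and the units of a semilocal ring surject onto the units of any quotient. So such triples exist locally, and any two are locally isomorphic. By \eqref{E:milnor} their automorphism sheaf is $\OO^\times$. Thus $\GG$ is a gerbe, and its formation commutes with base change on $S$.

The functor $(A,M,\theta)\mapsto A$ trivializes $\nu^*\GG$. In other words, it defines a twisted line bundle $N$ on $Y_S$ with $\nu^*(A,M,\theta)\simeq A\otimes N$. Over $s_m$ there is a triple $(L^{-dm},M_m,\theta)$, and it has degree $dm$. This proves (i) with $e=de'$.
\end{pg}

\begin{pg}\label{P:open}
We prove (ii) in the situation of \ref{P:glue}, adapting the construction of affine neighborhoods in \cite{Ferrand}. Put $T=S\times\A^q$, where $q$ increases as needed. By induction there is a large affine open set $U_W\subset W_T$ with a twisted line bundle $M$.

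The complement of $Z_T\setminus\nu^{-1}U_W$ in $Y_T$ is large. By \ref{P:large} (a) and (b), it contains a large affine open set $Y^\circ$ such that $M|_Z\otimes\mathcal K^{-1}$ is trivial on $Z^\circ=Y^\circ\cap Z_T$. By \ref{P:large} (c) and (a), there is a function $g$ on $U_W$ such that $D(g)$ is large and $\nu^{-1}D(g)\subset Z^\circ$.

Lift $\nu^*g|_{Z^\circ}$ to a function on $Y^\circ$. Add to it $\sum z_ja_j$, where the $z_j$ are new coordinates and the $a_j$ generate the ideal of $Z^\circ$ in $Y^\circ$. Call the result $\tilde g$. Then
$$
D(\tilde g)\cap Z_T=\nu^{-1}D(g).
$$
The open set $D(\tilde g)$ is large: over $Z_S$ this follows from the displayed equality, and elsewhere from the added terms.

Since $\nu$ is an isomorphism outside $W$, the equality also shows that $D(\tilde g)=\nu^{-1}U$ for an open set $U\subset X_T$. This $U$ is large, and it is affine by Chevalley's theorem \cite[6.7.1]{EGA2}. The trivialization on $Z^\circ$ gives an object $(\OO,M,\theta)$ of $\GG$ over $U$.
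\end{pg}

\begin{pg}\label{P:nil}
It remains to pass from $X'$ to $X$, where $X'\subset X$ is defined by an ideal $I$ with $I^2=0$. Let $(\GG',N)$ over $S$ satisfy (i) and (ii) for $X'$. We use the exact sequence
$$
0\to I\otimes_k\OO_S\to\OO_{X_S}^\times\to\OO_{X'_S}^\times\to1.
$$
The obstruction to extending $\GG'$ to $X_S$ lies in $H^3(X,I)\otimes_k\OO(S)$ and is compatible with base change. It vanishes at every $s$ for which $\GG'_s$ has a global object. So we can replace $S$ by its zero scheme without losing (i) or (ii). Choose an extension $\GG_0$ of $\GG'$.

Let $B$ be the affine space attached to the vector space $H^2(X,I)$. The tautological class defines a gerbe on $X_B$ with a trivialization on $X'_B$. Let $\GG$ be its product with $\GG_0$, a gerbe on $X_{S\times B}$ extending $\GG'$. The frame $N$ is unchanged.

Let $M'$ be a $\GG'_s$-twisted line bundle on $X'$. The obstruction to lifting it to $(\GG_0)_s$ is a class $o\in H^2(X,I)$. The obstruction to lifting it to $\GG_{(s,b)}$ is $o\pm b$, with a fixed sign. So $M'$ lifts for a suitable $b$, and the lift has the same degree. This gives (i).

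For (ii), the given affine open set determines a large affine open set for $X$. The twisted line bundle on it lifts, since the obstruction lies in $H^2$ of a coherent sheaf on an affine scheme. This completes the proof of Proposition \ref{P:gerbe}. \qed
\end{pg}

\section{Almost free complexes}\label{S:free}

In the next two statements $T$ is a scheme with a gerbe, and $U\subset T$ is open.

\begin{lem}\label{L:idem}
Let $E$ be a connective twisted perfect complex on $T$, and let $P$ be a direct summand of $E|_U$. Then $P\oplus P[1]$ extends to a connective twisted perfect complex on $T$.
\end{lem}

\begin{proof}
Let $p$ be the projector of $E|_U$ onto a complement of $P$. Its cone is $P\oplus P[1]$. Let $\mathcal J$ be the ideal of $T\setminus U$. The complex $E^\vee\otimes E$ is untwisted, so by (Q2) the map $p$ extends to a map $\mathcal J^i\to E^\vee\otimes E$ for some $i$.

By (Q3), choose a perfect complex $C$ supported on $T\setminus U$ and a map $C\to\OO/\mathcal J^i$ inducing isomorphisms on $H_j$ for $j\leq\dim T$. The cone of this map has homology only in degrees greater than $\dim T$, so its $H^0(T,-)$ vanishes. Hence $\OO\to\OO/\mathcal J^i$ lifts to a map $\OO\to C$.

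Let $J$ be the fiber of $\OO\to C$. It is perfect. It is connective, because $C$ is connective and $\OO\to H_0(C)$ is surjective. The map $J\to\OO$ is an isomorphism over $U$ and factors through $\mathcal J^i$. We thus get a map $J\otimes E\to E$ which restricts to $p$ on $U$. Its cone is the required extension.
\end{proof}

\begin{prop}\label{P:extend}
If $P$ is a connective twisted perfect complex on $U$, then $P\oplus P[1]$ extends to a connective twisted perfect complex on $T$.
\end{prop}

\begin{proof}
By Lemma \ref{L:idem}, it is enough to show that $P$ is a summand of the restriction of a connective twisted perfect complex on $T$.

Suppose first that $T$ is affine and the gerbe is trivial. Extend $P$ to a connective object of $D^b_{\mathrm{coh}}(T)$, and resolve it by finite free modules $F_j$, $j\geq0$. The cone of $\sigma_{\leq i}F|_U\to P$ has homology only in degrees greater than $i$. For large $i$ there is no nonzero map from $P$ to this cone, because $P$ is perfect and $U$ has finite cohomological dimension. So $P$ is a summand of $\sigma_{\leq i}F|_U$.

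In general, cover $T$ by finitely many affine open sets on which the gerbe is trivial, and adjoin them to $U$ one at a time. This reduces us to the case $T=U\cup V$ with $V$ one of these sets. By the affine case and Lemma \ref{L:idem}, $(P\oplus P[1])|_{U\cap V}$ extends to a connective perfect complex on $V$. Objects of the derived category glue along two open sets, as the cone of the Mayer--Vietoris map between extensions by zero. So $P\oplus P[1]$ extends to $T$.
\end{proof}

\begin{pg}\label{P:setup}
From now until the end of Section \ref{S:shorten}, let $X$ and $(\nu,L)$ be as in Proposition \ref{P:gerbe}, and put $n=\dim X$. Replacing $L$ by $L^e$, we assume that $e=1$.

Let $r\geq1$ be an integer and $\epsilon>0$. A connective perfect complex $Q$ on $X$ is \emph{$(r,\epsilon)$-free} if at every point $x$
$$
f(Q,x)\geq r,\qquad b_j(Q,x)\leq(1+\epsilon)r\ \ (j=0,1),\qquad b_j(Q,x)\leq\epsilon r\ \ (j\geq2).
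$$
For $c\geq1$ we consider the following assertion.
\begin{enumerate}
\item[$(A_c)$] For every $\epsilon>0$ there are an integer $r\geq1$ and a uniform set $\{(Q_m,m)\}_{m\in\mathbf Z}$ in which every $Q_m$ is $(r,\epsilon)$-free with amplitude in $[0,c]$.
\end{enumerate}
\end{pg}

\begin{prop}\label{P:start}
Assertion $(A_c)$ holds for some $c\geq1$.
\end{prop}

\begin{proof}
Take $(\GG,N)$, $S$ and $U$ from Proposition \ref{P:gerbe}, and let $M_U$ be a twisted line bundle on $U$. By Proposition \ref{P:extend}, $M_U\oplus M_U[1]$ extends to a connective twisted perfect complex $\mathcal E$ on $X_S\times\A^q$. Choose $c\geq 1$ and $\beta\geq1$ such that $\mathcal E$ has amplitude in $[0,c]$ and all its numbers $b_j$ are at most $\beta$. These constants do not depend on $\epsilon$.

Given $\epsilon$, choose $r\geq 1$ with $\epsilon r\geq n\beta$, and put $t=r+n$. Given $m$, choose $s\in S$ and a $\GG_s$-twisted line bundle $M$ of degree $m$. For $h\in\A^q(k)$, let $D_h\subset X$ be the complement of the fiber of $U$ over $(s,h)$.

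Since $U$ is large and $k$ is infinite, any finite set of points of $X$, closed or not, is disjoint from some $D_h$. Choose $h_1,\dots,h_t$ successively so that $D_{h_i}$ contains no generic point of any intersection of the earlier ones. Here $X$ counts as the empty intersection. Then any $n+1$ of the $D_{h_i}$ have empty intersection. Set
$$
Q_m=\bigoplus_{i=1}^t\mathcal E_{(s,h_i)}\otimes M^{-1}.
$$
At each point of $X$, at least $r$ of the summands are isomorphic to $\OO\oplus\OO[1]$, and the other $n$ contribute at most $n\beta\leq\epsilon r$ to each $b_j$. So $Q_m$ is $(r,\epsilon)$-free. The set $\{(Q_m,m)\}$ is uniform, with parameter scheme $S\times(\A^q)^t$.
\end{proof}

\section{Lowering the amplitude}\label{S:shorten}

\begin{lem}\label{L:general}
Let $P$ and $P'$ be connective perfect complexes on $X$. Assume that $\Hom(P,P')$ generates the sheaf $H_0(P^\vee\otimes P')$, and that
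$$
f(P,x)\geq b_0(P',x)+n\quad\text{for all }x.
$$
Then for all $\varphi$ in a dense open subset of $\Hom(P,P')$, the map $H_0(\varphi\otimes\kappa(x))$ is surjective at every point $x$.
\end{lem}

\begin{proof}
The pairs $(x,\varphi)$ where surjectivity fails form a closed subset of $X\times\Hom(P,P')$, namely the support of $H_0$ of the cone of the universal map.

Fix a closed point $x$. Put $f=f(P,x)$ and $b=b_0(P',x)$, and choose a summand $\OO_x^f$ of $P_x$. The maps
$$
\Hom(P,P')\otimes_k\OO_x\to\Hom(P_x,P'_x)\to H_0(P'_x)^f\to H_0(P'\otimes\kappa(x))^f
$$
are surjective. For the first this is the hypothesis, for the second it holds because $\OO_x^f$ is a summand, and for the third because $P'$ is connective. So $\Hom(P,P')$ surjects linearly onto the space of $b\times f$ matrices over $k$.

A map $\varphi$ which fails at $x$ gives a matrix of rank less than $b$. Such matrices have codimension at least $f-b+1\geq n+1$. Hence the closed subset has dimension less than $\dim\Hom(P,P')$, and it does not dominate $\Hom(P,P')$.
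\end{proof}

\begin{lem}\label{L:summand}
Let $\varphi:P\to P'$ be a map of connective perfect complexes such that $H_0(\varphi\otimes\kappa(x))$ is surjective. Its fiber $F$ satisfies
$$
f(F,x)\geq f(P,x)-b_0(P',x).
$$
\end{lem}

\begin{proof}
Work over $R=\OO_x$, and put $f=f(P,x)$ and $b=b_0(P',x)$. By Nakayama's lemma there is a map $\theta:R^b\to P$ such that $\varphi\theta$ is surjective on $H_0$. Choose $i:R^f\to P$ and $p:P\to R^f$ with $pi=1$. Then $\varphi i=\varphi\theta\gamma$ for some $\gamma:R^f\to R^b$.

The map $i-\theta\gamma$ is killed by $\varphi$, so it lifts to $F$. The composite $R^f\to F\to P\to R^f$ equals $1-p\theta\gamma$, which has rank at least $f-b$ modulo the maximal ideal. It therefore has an invertible minor of that size. This exhibits a free summand of $F$ of rank at least $f-b$.
\end{proof}

\begin{prop}\label{P:step}
If $c\geq2$, then $(A_c)$ implies $(A_{c-1})$.
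\end{prop}

\begin{proof}
Let $0<\epsilon\leq1/4$, and take $r$ and $Q_m$ from $(A_c)$. We construct a uniform sequence of $(r',6\epsilon)$-free complexes with amplitude in $[0,c-1]$.

By Proposition \ref{P:uniform} (i), the complexes $Q_m^\vee\otimes Q_{-m-a}^\vee[c]$, for all $m$ and $a$, form a uniform set when given the slope $a$. By Proposition \ref{P:uniform} (ii), we can fix $a$ so large that, for every $m$, the sheaf $H_0$ of this complex is generated by its $H^0(X,-)$.

Choose $u$ so large that $v=\lceil\epsilon u\rceil+n$ satisfies $v\leq2\epsilon u$. In particular $u\geq2n$. Put
$$
P_m=Q_m^{\oplus u},\qquad P'_m=(Q_{-m-a}^\vee[c])^{\oplus v}.
$$
These have slopes $m$ and $m+a$. Both have amplitude in $[0,c]$, and $\Hom(P_m,P'_m)$ generates $H_0(P_m^\vee\otimes P'_m)$.

We have $b_j(Q^\vee[c],x)=b_{c-j}(Q,x)$ for any perfect complex $Q$. Since $c\geq2$, it follows that at every point $x$
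\begin{align*}
f(P_m,x)&\geq ur, & b_0(P'_m,x)&\leq v\epsilon r\leq2\epsilon^2ur,\\
f(P_m'^\vee[c],x)&\geq vr\geq\epsilon ur+n, & b_0(P_m^\vee[c],x)&\leq\epsilon ur.
\end{align*}
So Lemma \ref{L:general} applies both to maps $P_m\to P'_m$ and to their duals $P_m'^\vee[c]\to P_m^\vee[c]$. Hence there is a map $\varphi_m:P_m\to P'_m$ such that, at every point $x$, the map $\varphi_m\otimes\kappa(x)$ is surjective on $H_0$ and injective on $H_c$.

Let $F_m$ be the fiber of $\varphi_m$. The set $\{(F_m,m)\}$ is uniform by Proposition \ref{P:uniform} (iii). The long exact homology sequence shows that $F_m$ has amplitude in $[0,c-1]$, and that
$$
b_j(F_m,x)\leq b_j(P_m,x)+b_{j+1}(P'_m,x)\leq u\,b_j(Q_m,x)+3\epsilon ur.
$$
Here we used $v(1+\epsilon)\leq3\epsilon u$. By Lemma \ref{L:summand},
$$
f(F_m,x)\geq r':=\lceil(1-2\epsilon^2)ur\rceil.
$$
As $\epsilon\leq1/4$, we have $ur\leq(1+\epsilon)r'$. Thus $b_j(F_m,x)\leq(1+4\epsilon)ur\leq(1+6\epsilon)r'$ for $j=0,1$, and $b_j(F_m,x)\leq4\epsilon ur\leq6\epsilon r'$ for $j\geq2$. So $F_m$ is $(r',6\epsilon)$-free.
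\end{proof}

\section{Proof of Theorem \ref{T:main}}\label{S:proof}

\begin{pg}
We may assume that $k$ is algebraically closed. Indeed, a numerical polarization of $X$ gives one of $X_{\bar k}$. If $F$ is coherent on $X$, a surjection from a vector bundle onto $F_{\bar k}$ is defined over a finite extension $k'$. Its direct image on $X$ is a surjection from a vector bundle onto $F\otimes_kk'$, hence onto $F$.

By Lemma \ref{L:norm}, we may also assume that the cover is the normalization of $X_\red$. We are then in the situation of \ref{P:setup}. Propositions \ref{P:start} and \ref{P:step} show that $(A_1)$ holds. So there is a uniform set $\{(Q_m,m)\}_{m\in\mathbf Z}$ of complexes with amplitude in $[0,1]$ and with $f(Q_m,x)\geq1$ for all $x$.
\end{pg}

\begin{pg}
Let $F$ be a coherent sheaf on $X$. Put $P=Q_{-m}$, so that $P^\vee$ has slope $m$. By Proposition \ref{P:uniform} (ii), for large $m$ the following two statements hold.
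\begin{enumerate}
\item[(a)] $\Hom(P,F)$ generates the sheaf $H_0(P^\vee\otimes F)=\sHom(H_0(P),F)$.
\item[(b)] There is a map $\OO_X^{\,l}\to P^\vee[1]$ which is surjective on $H_0$.
\end{enumerate}
Every stalk of $H_0(P)$ has a nonzero free summand. By (a), $F$ is therefore a quotient of a finite direct sum of copies of $H_0(P)$.

The complex $P^\vee[1]$ has amplitude in $[0,1]$, so the fiber of the map in (b) has amplitude in $[0,0]$ and is a vector bundle. Let $E$ be its dual. We get a distinguished triangle
$$
\OO_X^{\,l}\longrightarrow E\longrightarrow P\longrightarrow\OO_X^{\,l}[1],
$$
which shows that $E\to H_0(P)$ is surjective. Hence $F$ is a quotient of a finite direct sum of copies of $E$. \qed
\end{pg}

\section{Applications}\label{S:applications}

\begin{proof}[Proof of Corollary \ref{C:main}]
In each case we exhibit a numerical polarization.

In case (i), the two pullbacks of the ample line bundle to $Y\times_XY$ have the same rational Chern class, so they have the same degrees on curves.

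In case (iii), the diagonal of the cover is surjective, so any ample line bundle on the cover will do.

In case (ii), $Y$ is K\"ahler and Moishezon, hence projective \cite{Moishezon}. Let $\omega$ be the given class on $X$. Numerical and rational homological equivalence agree for $1$-cycles on $Y$ \cite{Lieberman}, so integration of $\nu^*\omega$ over curves defines an element $w\in N^1(Y)_{\mathbf R}$. If $h$ is ample and $\delta>0$ is small, then $\nu^*\omega-\delta h$ is still K\"ahler. So $w-\delta h$ is nef, and $w$ is ample \cite{Kleiman}.

Since $\omega$ comes from $X$, the class $w$ lies in the kernel of
$$
p_1^*-p_2^*:N^1(Y)_{\mathbf R}\to N^1(Y\times_XY)_{\mathbf R}.
$$
This kernel is defined over $\mathbf Q$ and meets the open ample cone, so it contains the class of an ample line bundle.

Finally, for a normal crossing divisor in a K\"ahler manifold the normalization is smooth and immersed, so the ambient K\"ahler class has the required property.
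\end{proof}

\begin{example}\label{E:example}
Let $A$ be a complex abelian variety of positive dimension, $\Theta$ the cube of an ample line bundle, and $\Lambda\in\mathrm{Pic}^0(A)$ an element of infinite order. The line bundles $\Theta$ and $\Theta\otimes\Lambda$ give two closed embeddings of $A$ in $\mathbf P^n$, for any sufficiently large $n$. Let
$$
X=\mathbf P^n\sqcup_A\mathbf P^n
$$
be the pushout, a reduced proper scheme \cite{Ferrand}.

A line bundle on $X$ is determined by its degrees $a$ and $b$ on the two components, and these must satisfy $\Theta^a\simeq\Theta^b\otimes\Lambda^b$. This forces $a=b=0$, so $\mathrm{Pic}(X)=0$. In particular, every vector bundle on $X$ has trivial determinant.

On the other hand $\Theta\equiv\Theta\otimes\Lambda$, so $\OO(1)$ on the two components is a numerical polarization. By Theorem \ref{T:main}, every coherent sheaf on $X$ is a quotient of a vector bundle.
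\end{example}

\end{document}
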